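\documentclass{amsart}
\usepackage{amssymb, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Forms}{\operatorname{Forms}}
\newcommand{\Hypersurf}{\operatorname{Hypersurf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Essential dimension of hypersurfaces without stacks]
{Essential dimension of forms and hypersurfaces\\ without stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
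Reichstein and Vistoli determined the essential dimension of forms of degree
$d$ in $n$ variables, and of the hypersurfaces they define, over an arbitrary
field of characteristic $0$. They derived their formulas from a genericity
theorem for algebraic stacks. We give a short proof in terms of group actions
on varieties. Its main step lifts a vector with reductive stabilizer in a
generically free representation to a point with trivial stabilizer in a
normal bundle, whose dimension is that of the representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $0$, and let $f$ be a form of degree $d$ in
$x=(x_1,\dots,x_n)$ over an extension $L$ of $k$. The \emph{essential
dimension} $\ed_k f$ counts the parameters in $f$ that no change of
coordinates can remove. It is the least transcendence degree over $k$ of a
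field $k\subset L_0\subset L$ that contains the coefficients of $f(gx)$ for
some $g\in\GL_n(L)$. For $f\neq0$, the essential dimension $\ed_k[f]$ of the
hypersurface $f=0$ is defined in the same way, with $af(gx)$ in place of
$f(gx)$, where $a\in L^*$ may also be chosen freely. The maxima of these two
numbers over all $L$ and $f$ are written $\ed_k\Forms_{n,d}$ and
$\ed_k\Hypersurf_{n,d}$.

Plane cubics were treated by G.~Berhuy and G.~Favi~\cite{BF2}, and the
generic hypersurface by Berhuy and Z.~Reichstein~\cite{BR}. The purpose of
this paper is to give a simpler proof of the general answer, which is due to
Reichstein and A.~Vistoli.

\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{thm.main}
For all $n\ge2$ and $d\ge3$ with $(n,d)\notin\{(2,3),(2,4),(3,3)\}$, one has
\begin{enumerate}[\upshape(a)]
\item $\ed_k\Forms_{n,d}=\binom{n+d-1}{d}-n^2+\cd(\GL_n/\mu_d)+1$,
\item $\ed_k\Hypersurf_{n,d}=\binom{n+d-1}{d}-n^2+\cd(\GL_n/\mu_d)$.
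\end{enumerate}
\end{theorem}

Here $\cd$ is the canonical dimension, recalled in Section~\ref{sect.cd}.

The difficult half of the theorem is the upper bound, which must hold for
every form, however degenerate. In~\cite{RV} it rests on a genericity theorem
for algebraic stacks, whose proof uses deformation to the normal bundle,
formal slices, Artin approximation, Keel--Mori moduli spaces and a
specialization theorem for gerbes from~\cite{BRV}. Part~(b) also uses a
semicontinuity property of Brauer classes, based on a theorem of Gabber.
G.~Bresciani and Vistoli~\cite{BV} later found another approach to
genericity, through a valuative criterion for tame stacks, but it applies
only to objects with finite automorphism groups. Slices at points with
reductive stabilizer are now provided by a deep theorem of J.~Alper, J.~Hall
and D.~Rydh~\cite{AHR}.

We use none of these tools. If an algebraic $k$-group $\Gamma$ acts on a
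variety $X$ and $x\in X(L)$, let $\ed(x;\Gamma)$ be the least transcendence
degree over $k$ of a field $k\subset L_0\subset L$ such that the orbit
$\Gamma(L)x$ meets $X(L_0)$. We prove the following bound directly.

\begin{theorem}\label{thm.linear}
Let $V$ be a generically free linear representation of a connected linear
algebraic $k$-group $\Gamma$. If $v\in V(L)$ has reductive stabilizer, then
\[ \ed(v;\Gamma)\le\dim V-\dim\Gamma+\cd\Gamma. \]
\end{theorem}

This bound is easy for points in general position on any generically free
$\Gamma$-variety, and it depends on that variety only through its dimension.
So it suffices to lift $v$ to such a point on \emph{some} generically free
variety of dimension $\dim V$. We take the normal bundle of the smallest
invariant $k$-subvariety through $v$. The idea of lifting to the normal
bundle comes from \cite[Section~6]{BRV} and \cite[Section~5]{RV}, where the
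bundle is then compared with the ambient stack by a degeneration. Our
observation is that for generically free actions this comparison can be
omitted. The genericity theorem for general stacks \cite[Theorem~1.2]{RV} is
thus neither used nor reproved here.

Section~\ref{sect.generic} gives the lower bound in Theorem~\ref{thm.main},
and Section~\ref{sect.linear} proves Theorem~\ref{thm.linear}. Forms with
non-reductive stabilizer are treated in Section~\ref{sect.nonred}. As
in~\cite{RV}, we start there from the Jordan form of a nilpotent matrix. We
then apply Theorem~\ref{thm.linear} to a torus, which also corrects an
estimate for cubics in the preprint version of~\cite{RV}; see
Remark~\ref{rem.cubics}.

\section{Preliminaries}

Varieties are geometrically integral, reductive groups need not be connected,
and $\Gamma$ denotes a connected linear algebraic $k$-group. An equivariant
morphism cannot increase $\ed(\,\cdot\,;\Gamma)$.

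\subsection{Quotients}\label{sect.quot}
A $\Gamma$-variety $X$ is \emph{generically free} if the stabilizers are
trivial on a dense open subset. The points with trivial stabilizer form a
constructible set, so it is enough that they be dense.

By Rosenlicht's theorem \cite[Theorem~2]{Ro}, every $\Gamma$-variety $X$ has
a dense invariant open subset $X_0$ with a surjective invariant morphism
\[ q\colon X_0\longrightarrow B \]
to a variety $B$, whose geometric fibers are the orbits. By generic
smoothness we may take $X_0$ and $q$ to be smooth. If $X$ is generically
free, we may also take $q$ to be a $\Gamma$-torsor \cite[Theorem~4.7]{BF1},
and then $\dim B=\dim X-\dim\Gamma$. The notation $X_0$ will always refer to
an open subset with these properties.

\subsection{Canonical dimension}\label{sect.cd}
For a $\Gamma$-torsor $P$ over a field $K\supset k$, the number $\cd P$ is
the least dimension of the closure of the image of a rational map
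$P\dashrightarrow P$ over $K$. The largest value of $\cd P$, for all $K$ and
$P$, is $\cd\Gamma$. Thus a split torus has canonical dimension $0$, by
Hilbert's Theorem~90. The next two lemmas are standard; compare
\cite[Sections 7 and 14]{BR}.

\begin{lemma}\label{lem.versal}
Let $V$ be a generically free linear representation of $\Gamma$, and let $P$
be the generic fiber of $V_0\to B$. Then $\cd P=\cd\Gamma$.
\end{lemma}

\begin{proof}
Spread out a rational map $P\dashrightarrow P$ whose image has dimension
$\cd P$. Over some dense open subset $B'\subset B$, it induces on every fiber
a rational self-map whose image has dimension at most $\cd P$. Every
$\Gamma$-torsor over a field $K\supset k$ is isomorphic to the fiber over
some point of $B'(K)$; this is the versality of $V_0\to B$
\cite[Part~I, Section~5]{GMS}.
\end{proof}

\begin{lemma}\label{lem.free}
If $X$ is a generically free $\Gamma$-variety and $x\in X_0(L)$, then
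\[ \ed(x;\Gamma)\le\dim X-\dim\Gamma+\cd\Gamma. \]
\end{lemma}

\begin{proof}
Let $K\subset L$ be the residue field of $B$ at $q(x)$, so that
$\trdeg_kK\le\dim X-\dim\Gamma$. Let $P$ be the fiber of $q$ over $\Spec K$.
Choose a rational map from $P$ to a closed subscheme $C\subset P$ with
$\dim C\le\cd\Gamma$. Since $\Gamma(L)$ is dense in $\Gamma_L$
\cite[Corollary~18.3]{Bo}, this map is defined at some point of
$P(L)=\Gamma(L)x$. The image of that point lies both in $\Gamma(L)x$ and in
$C(L)$. It is therefore defined over a subfield of $L$ of transcendence
degree at most $\cd\Gamma$ over $K$.
\end{proof}

\subsection{The action on forms}\label{sect.forms}
From now on $n$ and $d$ are as in Theorem~\ref{thm.main}. Let $A$ be the
space of forms of degree $d$ in $n$ variables, and let
$G\simeq\GL_n/\mu_d$ be the image of $\GL_n$ in $\GL(A)$. Set
\[ \delta=\dim A-\dim G=\binom{n+d-1}{d}-n^2. \]
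The kernel of $G\to\PGL_n$ is the group $\gm$ of scalars in $\GL(A)$, and
$\GL_n(L)$ surjects onto $\PGL_n(L)$. Hence $G(L)$ consists of the maps
$f(x)\mapsto af(gx)$ with $a\in L^*$ and $g\in\GL_n(L)$. It follows that, for
$f\ne0$,
\begin{equation}\label{e.compare}
\ed_k[f]=\ed(f;G)\qquad\text{and}\qquad\ed_kf\le\ed_k[f]+1.
\end{equation}
For the inequality, adjoin $a$ to a field of definition of $af(gx)$.

It is classical that for these $n$ and $d$ a general hypersurface has trivial
stabilizer in $\PGL_n$; see \cite{MM, Po}. (For $n=2$ this says that $d\ge5$
general points on a line have no projective symmetry.) As a non-trivial
scalar fixes no non-zero form, $G$ acts generically freely on $A$.

\section{Essential dimension of the generic form}\label{sect.generic}

The lower bound is obtained by carrying out the valuation argument of
\cite[Theorem~4.1]{BRV} in coordinates.

\begin{proposition}\label{prop.generic}
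Let $E=k(A)$, let $f\in A(E)$ be the generic form, and let $s$ be a new
variable. The form $sf$ over $L=E(s)$ satisfies
$\ed_k(sf)\ge\delta+\cd G+1$.
\end{proposition}

\begin{proof}
Let $P$ be the generic fiber of $A_0\to B$. It is a $G$-torsor over
$K=k(B)$, and we have $\trdeg_kK=\delta$ and $K(P)=E$. Suppose that
$f_0(x)=sf(gx)$ has coefficients in $L_0\subset L$, where $g\in\GL_n(L)$.
Then $f_0=\gamma f$, where $\gamma\in G(L)$ is the map
$h(x)\mapsto s\,h(gx)$. So $f_0$ and $f$ have the same image in $B(L)$, which
gives $K\subset L_0$ and $f_0\in P(L_0)$.

We claim that the $s$-adic valuation of $L$ is non-trivial on $L_0$.
Otherwise $L_0$ is contained in the valuation ring $R=E[s]_{(s)}$. Then $f$
and $f_0$ both lie in $P(R)$, and so $\gamma\in G(R)$, because $P$ is a
torsor. In particular, the least valuation of an entry of $\gamma$ in the
monomial basis is $0$. Now write $g=s^jg_1$, where $g_1$ has entries in $R$
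and is non-zero modulo $s$. The substitution $h(x)\mapsto h(g_1x)$ is also
defined over $R$ and non-zero modulo $s$, as one sees by applying it to the
powers $x_i^d$. So the least valuation of an entry of $\gamma$ is
$1+jd\neq0$. This contradiction proves the claim. Consequently the residue
field $E_0$ of $L_0$ satisfies
\[ K\subset E_0\subset E\qquad\text{and}\qquad
\trdeg_KL_0\ge\trdeg_KE_0+1. \]

Let $X$ be the Brauer--Severi variety of the $\PGL_n$-torsor $P/\gm$. Over
any extension of $K$, it has a point if and only if $P/\gm$ does
(Ch\^atelet's theorem \cite[Theorem~5.1.3]{GS}), and hence if and only if $P$
does (Hilbert's Theorem~90). Since $X$ is projective and has an $L_0$-point,
it has an $E_0$-point. Hence so does $P$. As $E_0\subset K(P)$, such a point
defines a rational map $P\dashrightarrow P$ whose image has dimension at most
$\trdeg_KE_0$. By Lemma~\ref{lem.versal}, $\trdeg_KE_0\ge\cd G$. Therefore
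$\trdeg_kL_0\ge\delta+\cd G+1$.
\end{proof}

\section{Genericity for linear representations}\label{sect.linear}

Let $\Gamma$, $V$ and $v$ be as in Theorem~\ref{thm.linear}. Write $\fg$ for
the Lie algebra of $\Gamma_L$ and $S\subset\Gamma_L$ for the stabilizer of
$v$. Since $S$ is reductive and the characteristic is $0$, all
representations of $S$ are completely reducible. The following lemma is the
elementary first step of Luna's slice construction~\cite{Lu}; compare
\cite[Section~3]{KR}.

\begin{lemma}\label{lem.slice}
The action of $S$ on $V_L/\fg v$ is generically free.
\end{lemma}

\begin{proof}
Choose an $S$-invariant complement $W$ to $\fg v$ in $V_L$. The morphism
\[ \Gamma_L\times W\longrightarrow V_L,\qquad(g,w)\longmapsto g(v+w) \]
has surjective differential at $(1,0)$, so it is dominant. Since $V_0$ is
open, dense and invariant, $v+w$ lies in $V_0$ for general $w\in W$. An
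element of $S$ that fixes such a $w$ also fixes $v+w$, and so is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.linear}]
Replace $k$ by its algebraic closure in $L$. This does not change
$\ed(v;\Gamma)$ and does not increase $\cd\Gamma$. Let $Y\subset V$ be the
reduced closure of the image of the morphism of $k$-schemes
\[ \Gamma_L\longrightarrow V,\qquad g\longmapsto gv. \]
Then $Y$ is invariant and integral. It is geometrically integral because
$k(Y)\subset L(\Gamma)$ and $k$ is algebraically closed in $L(\Gamma)$. Take
$q\colon Y_0\to B$ as in Section~\ref{sect.quot}. The preimage of $Y_0$ in
$\Gamma_L$ is non-empty and invariant, so $v\in Y_0(L)$.

Let
\[ N=(Y_0\times V)/TY_0 \]
be the normal bundle of $Y_0$ in $V$. It is a $\Gamma$-variety of dimension
$\dim V$, with an equivariant morphism $N\to Y_0\subset V$. Its fiber over
$v$ is $N_v=V_L/T_vY_0$. By complete reducibility,
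\[ V_L/\fg v\simeq(T_vY_0/\fg v)\oplus N_v \]
as representations of $S$. Since $q$ is smooth and its fibers are orbits, the
kernel of $dq_v$ is $\fg v$. Since $q$ is invariant, it follows that $S$ acts
trivially on $T_vY_0/\fg v$. Lemma~\ref{lem.slice} now shows that $S$ acts
generically freely on $N_v$.

The morphism $\Gamma_L\times N_v\to N$, $(g,z)\mapsto gz$, is dominant: it is
the base change of the dominant morphism $\Gamma_L\to Y_0$ along the vector
bundle $N\to Y_0$. This has two consequences. First, $N$ is generically free,
because the stabilizer in $\Gamma$ of a point of $N_v$ is its stabilizer in
$S$. Second, the invariant open subset $N_0\subset N$ meets $N_v$. As $N_v$
is a vector space over the infinite field $L$, there is a point $z\in N_0(L)$
above $v$. By Lemma~\ref{lem.free},
\[ \ed(v;\Gamma)\le\ed(z;\Gamma)\le\dim V-\dim\Gamma+\cd\Gamma. \qedhere \]
\end{proof}

\section{Forms with non-reductive stabilizer}\label{sect.nonred}

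Write $\partial_i=\partial/\partial x_i$. For a non-empty subset
$I\subset\{1,\dots,n-1\}$, put
\[ D_I=\sum_{i\in I}x_{i+1}\partial_i,\qquad
U_I=\{f\in A\mid D_If=0\},\qquad e(I)=\dim U_I-(n-|I|). \]
Let $T_I$ be the image in $G$ of the group of matrices
$\diag(t_1,\dots,t_n)$ with $t_i=t_{i+1}$ for all $i\in I$. It is a split
torus of dimension $n-|I|$, and it commutes with $D_I$.

\begin{lemma}\label{lem.torus}
Let $U\subset A$ be a $T_I$-invariant $k$-subspace that contains $x_i^d$ and
$x_i^{d-1}x_n$ for all $i\in\{1,\dots,n\}\smallsetminus I$. Then every
$f\in U(L)$ satisfies
\[ \ed(f;G)\le\dim U-(n-|I|). \]
In particular, $\ed(f;G)\le e(I)$ for every $f\in U_I(L)$.
\end{lemma}

\begin{proof}
Suppose that one of the matrices above acts trivially on $U$. For $i\notin I$
we get $t_i^d=t_i^{d-1}t_n=1$, so $t_i=t_n\in\mu_d$. The relations
$t_i=t_{i+1}$ extend this to all $i$. Hence $T_I$ acts faithfully on $U$. It
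then acts generically freely, since a vector with a non-zero component in
each weight space has trivial stabilizer. All subgroups of $T_I$ are
reductive and $\cd T_I=0$, so Theorem~\ref{thm.linear} gives
$\ed(f;G)\le\ed(f;T_I)\le\dim U-\dim T_I$. The space $U_I$ satisfies the
hypotheses because $D_Ix_i=0$ for $i\notin I$, and $n\notin I$.
\end{proof}

\begin{lemma}\label{lem.monotone}
Suppose $|I|\ge2$. Let $a=\min I$ and $J=I\smallsetminus\{a\}$. Then
$e(I)\le e(J)$.
\end{lemma}

\begin{proof}
We must show that $\dim U_I<\dim U_J$. In the sum
$D_I=x_{a+1}\partial_a+D_J$, the first term lowers the degree in $x_a$ and
the second preserves it. So if $f\in U_I$, the part of $f$ of highest degree
in $x_a$ lies in $U_J$. In other words, if we filter $U_I$ by the degree in
$x_a$, the associated graded space is a graded subspace of $U_J$.

This subspace does not contain $x_a^d\in U_J$. Indeed, let
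$f=x_a^d+x_a^{d-1}\ell+\cdots$, with $\ell$ linear in the other variables.
The coefficient of $x_a^{d-1}$ in $D_If$ is $d\,x_{a+1}+D_J\ell$. It is
non-zero, because $D_J\ell$ involves only the $x_i$ with $i\ge a+2$.
\end{proof}

\begin{proposition}\label{prop.nonred}
If the stabilizer of a non-zero form $f\in A(L)$ in $G_L$ is not reductive,
then $\ed(f;G)\le\delta$.
\end{proposition}

\begin{proof}
The unipotent radical of the stabilizer is non-trivial, and it is defined
over the perfect field $L$. A non-zero element of its Lie algebra is a
nilpotent matrix in $\operatorname{Lie}(G_L)=\mathfrak{gl}_n(L)$. This matrix
acts on $L[x_1,\dots,x_n]$ as a derivation that kills $f$. After a change of
coordinates over $L$ putting it in Jordan form, the derivation is $D_I$ for
some non-empty $I$. So we may assume that $f\in U_I(L)$.

Note that $\binom{n+2}{3}=n^2+\binom n3$. In particular, $\delta=\binom n3$
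when $d=3$.

\smallskip
\emph{Case 1: $d\ge4$.} By Lemmas~\ref{lem.torus} and~\ref{lem.monotone}, it
is enough to prove $e(I)\le\delta$ for $I=\{a\}$. Then $U_I$ consists of the
forms not involving $x_a$. Its codimension in $A$ is the number of monomials
of degree $d-1$, which is at least $\binom{n+2}{3}\ge n^2$. Hence
$e(I)\le\dim U_I\le\delta$.

\smallskip
\emph{Case 2: $d=3$ and $|I|\ge2$.} By the same lemmas, it is enough to prove
$e(I)\le\delta$ for $I=\{a,b\}$ with $a<b$. If $h\in U_I$, then
$x_{a+1}\partial_ah=-x_{b+1}\partial_bh$. So there is a unique linear form
$\ell$ such that
\[ \partial_ah=x_{b+1}\ell\qquad\text{and}\qquad\partial_bh=-x_{a+1}\ell. \]
Equating mixed partial derivatives gives
$x_{b+1}\partial_b\ell=-x_{a+1}\partial_a\ell$, so the constants
$\partial_a\ell$ and $\partial_b\ell$ vanish. Thus the linear map
$h\mapsto\ell$ has rank at most $n-2$. Its kernel is the space of cubics in
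the $n-2$ variables other than $x_a$ and $x_b$, which has dimension
$\binom n3=\delta$. Hence $\dim U_I\le\delta+n-2$, that is, $e(I)\le\delta$.

\smallskip
\emph{Case 3: $d=3$ and $|I|=1$.} After renumbering the variables,
$I=\{1\}$ and $f$ is a cubic in $x_2,\dots,x_n$. Let $\Theta$ be the
associated symmetric trilinear form on $L^{n-1}$. Choose a vector $u_n$ with
$\Theta(u_n,u_n,u_n)\neq0$, and complete it to a basis $u_2,\dots,u_n$ that
is orthogonal for the symmetric bilinear form
$\Theta(\,\cdot\,,\,\cdot\,,u_n)$. In the corresponding coordinates, $f$
contains none of the monomials $x_ix_jx_n$ with $2\le i<j\le n$. Let $U$ be
the span of the other cubic monomials in $x_2,\dots,x_n$. It satisfies the
hypotheses of Lemma~\ref{lem.torus}, and so
\[ \ed(f;G)\le\binom{n+1}{3}-\binom{n-1}{2}-(n-1)=\binom n3=\delta.
\qedhere \]
\end{proof}

\begin{remark}\label{rem.cubics}
The torus is needed in Case~2. For $n=4$ and $d=3$, the space $U_{\{1,3\}}$
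contains the four cubic monomials in $x_2,x_4$, as well as the products of
$x_1x_4-x_2x_3$ with $x_2$ and with $x_4$. Its dimension is $6$, whereas
$\delta=4$. So the inequality $\dim U_I\le\delta$, which is used in Case~2 of
the proof of Theorem~6.3 in the preprint version of~\cite{RV}, can fail.
\end{remark}

\section{Proof of Theorem~\ref{thm.main}}

Let $f\in A(L)$ be a non-zero form. Then $\ed(f;G)\le\delta+\cd G$, by
Theorem~\ref{thm.linear} if the stabilizer of $f$ is reductive, and by
Proposition~\ref{prop.nonred} if it is not. Combining this with
Proposition~\ref{prop.generic} and~\eqref{e.compare}, we obtain
\[ \delta+\cd G+1\le\ed_k\Forms_{n,d}\le\ed_k\Hypersurf_{n,d}+1
\le\delta+\cd G+1. \]
Equality therefore holds throughout, which proves both (a) and (b). \qed

\end{document}
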